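\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}

\title[Sharp bounds for value sets]{Sharp bounds for value sets of polynomial maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a polynomial map of degree $d$ on $\fq^n$ which is not a permutation omits a number of values exponential in $n/d$, where earlier bounds were linear. For $n,d\ge 2$, the least number of omitted values is $2^{\lceil n/d\rceil-1}$ if $q=2$, is $q^{n/d}-1$ if $d\mid n$ and $q$ is either not prime or large, and is always asymptotic to $q^{\lceil n/d\rceil}$ as $q\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

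Throughout, $\fq$ is the field with $q=p^s$ elements, $p$ prime, and the image $V_f$ of a polynomial map $f$ is called its {\it value set}. A polynomial of small degree which fails to permute $\fq$ must fail by a wide margin. Wan \cite{W1} proved that $|V_f|\le q-(q-1)/d$ for such a polynomial of degree $d$. Refinements and other proofs appear in \cite{Tu,WSC}, and sharp examples in \cite{CM}. For $q$ large compared to $d$, the size of $V_f$ is governed by Galois groups, see Cohen \cite{Co} and Guralnick and Wan \cite{GW}.

Now let $f:\fq^n\to\fq^n$ be given by $n$ polynomials of total degree at most $d$, and suppose that the number $w_f=q^n-|V_f|$ of omitted values is positive. Mullen, Wan and Wang \cite{MWW} proved that $w_f\ge\min\{n(q-1)/d,\,q\}$, and Kosters \cite{Ko} improved this to
\begin{equation}\label{kosters}
w_f\ge n(q-1)/d .
\end{equation}
Bounds involving the monomials of $f$ were given by Smith \cite{S1} and by Zan and Cao \cite{ZC}. The strongest one known to us is Smith's bound $w_f\ge\omega_f$ in \cite{S2}, where the invariant $\omega_f$ lies between $n(q-1)/d$ and $n(q-1)$. None of these bounds exceeds $n(q-1)$.

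Let $W(q,n,d)$ be the least positive value of $w_f$ among maps of degree at most $d$, and write
$$n=(m-1)d+r,\qquad 1\le r\le d,\qquad\text{so that } m=\lceil n/d\rceil .$$
In Section~\ref{general} we prove that, for all $q$, $n$ and $d$,
$$W(q,n,d)\ge q^{m-1}\lceil r(q-1)/d\rceil ,$$
and we improve Smith's bound in the same way. The rest of the paper concerns the optimal bound. In Section~\ref{attained} we show that equality always holds for $q=2$, and that it holds on whole ranges of $(n,d)$ for every $q$ and $m$. In Section~\ref{divides} we prove that $W(q,n,d)=q^m-1$ if $d\ge2$ divides $n$ and $q$ is either not prime or large. In Section~\ref{large} we prove that $W(q,n,d)=q^m+O_{n,d}(q^{m-1/2})$ for all $n,d\ge2$. We do not determine $W(q,n,d)$ exactly for every triple, see the final remark.

\section{Value sets of polynomial maps of bounded degree}\label{general}

Let $f=(f_1,\dots,f_n)$ have degree at most $d$. In proving lower bounds for $w_f$ we may subtract a constant, and so we assume that $f(0)=0$.

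\begin{theorem}\label{main}
If $|V_f|<q^n$, then
$$|V_f|\le q^n-q^{m-1}\left\lceil\frac{r(q-1)}{d}\right\rceil .$$
\end{theorem}

With $b=\lceil r(q-1)/d\rceil$, the bound (\ref{kosters}) reads $w_f\ge(m-1)(q-1)+b$, while Theorem~\ref{main} reads $w_f\ge bq^{m-1}$. The two agree if $m=1$ or $(m,b)=(2,1)$, and the second is stronger in every other case.

We prove a finer statement. Let $D$ be the set of exponent vectors of the monomials occurring in $f$. For an integer vector $k=(k_u)_{u\in D}$ with $0\le k_u\le q-1$, put $|k|=\sum k_u$ and $e(k)=\sum k_uu\in\Z^n$, and let $z(k)$ be the number of zero coordinates of $e(k)$. Call $k$ {\it admissible} if $q-1$ divides every coordinate of $e(k)$. Define
$$\wt(k)=|k|+(q-1)z(k),\qquad \omega_f=\min_{k\text{ admissible}}\wt(k).$$
If every variable occurs in $f$, this is the invariant of \cite{S2,ZC}, where $z(k)=0$ is required. Indeed, a zero coordinate of $e(k)$ can be removed, without increasing $\wt(k)$, by raising a suitable $k_u$ from $0$ to $q-1$. For admissible $k$ we have
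\begin{equation}\label{weight}
d\wt(k)\ge\sum_{i=1}^n e(k)_i+d(q-1)z(k)\ge (q-1)\bigl(n+(d-1)z(k)\bigr).
\end{equation}
Thus $\omega_f\ge(m-1)(q-1)+\lceil r(q-1)/d\rceil$, and Theorem~\ref{main} is a consequence of the following:

\begin{theorem}\label{omega}
Let $\omega_f\ge a(q-1)+b$, with integers $a\ge0$ and $1\le b\le q-1$. If $|V_f|<q^n$, then $|V_f|\le q^n-bq^a$.
\end{theorem}

Let $\Z_q$ be the unramified extension of $\Z_p$ with residue field $\fq$, let $v_p$ be the valuation with $v_p(p)=1$, and let $\tilde c\in\Z_q$ be the Teichm\"uller lift of $c\in\fq$. The first lemma is a version with multiplicities of a result of Wan, Shiue and Chen \cite{WSC}. Its proof is the argument of Lenstra and Turnwald presented in \cite{MWW}.

\begin{lemma}\label{onevar}
Let $\mu:\fq\to\Z$ be a nonzero function with sum zero. If $\sum_c\mu(c)\tilde c^{\,j}\equiv0\pmod{pj}$ for $1\le j<b$, then the positive values of $\mu$ add up to at least $b$.
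\end{lemma}

\begin{proof}
Since $p^i/i!\in p\Z_p$ for $i\ge1$, we have
$$\prod_c(1-\tilde cT)^{\mu(c)}=\exp\Bigl(-\sum_{j\ge1}\frac{T^j}{j}\sum_c\mu(c)\tilde c^{\,j}\Bigr)\equiv1\pmod{(p,T^b)}.$$
Hence $\prod_{\mu(c)>0}(1-cT)^{\mu(c)}$ and $\prod_{\mu(c)<0}(1-cT)^{-\mu(c)}$ are congruent modulo $T^b$ in $\fq[T]$. If the lemma failed, both would have degree less than $b$, and so would be equal. Then $\mu(c)=0$ for all $c\ne0$, and so $\mu=0$.
\end{proof}

Put $\nu(y)=|f^{-1}(y)|-1$ for $y\in\fq^n$, and $\nu(X)=\sum_{y\in X}\nu(y)$. The function $\nu$ has sum zero, and its negative values add up to $-w_f$. Therefore
\begin{equation}\label{mass}
|\nu(X)|\le w_f\qquad\text{for every }X\subseteq\fq^n .
\end{equation}
For a nonzero linear form $\ell$ on $\fq^n$, define
$$\nu_\ell(c)=\nu(\ell^{-1}(c)),\qquad S_j=\sum_{c\in\fq}\nu_\ell(c)\tilde c^{\,j}\quad(1\le j\le q-1).$$
Let $\tau$ be the permutation of $\{0,\dots,q-1\}$ which rotates the $s$ digits in base $p$, so that $\tau j\equiv pj\pmod{q-1}$. We estimate $S_j$ by the method of Ax \cite{A1}.

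\begin{lemma}\label{moments}
If $a,b$ are as in Theorem~\ref{omega} and $1\le j\le q-1$, then
$$v_p(S_j)\ge sa+\#\{i: 0\le i<s,\ \tau^ij<b\}.$$
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, $\pi=\zeta-1$, and $\psi(c)=\zeta^{\operatorname{Tr}c}$, with the trace taken to $\F_p$. Write $\psi(c)=\sum_{j=0}^{q-1}\gamma_j\tilde c^{\,j}$, where $0^0=1$. If $j$ has digits $j_0,\dots,j_{s-1}$, Stickelberger's congruence states that
\begin{equation}\label{stick}
\gamma_j/\pi^{j_0+\dots+j_{s-1}}\equiv1/(j_0!\cdots j_{s-1}!)\pmod\pi ,
\end{equation}
see \cite[Section 2]{Ho}. In particular $(q-1)v_p(\gamma_j)=\sum_{i=0}^{s-1}\tau^ij$.

Write $\ell(f(x))=\sum_{u\in D}\alpha_ux^u$, and let $t\in\fq^*$. The sum $\sum_{c}\tilde c^{\,e}$ is $q$ if $e=0$, is $q-1$ if $e$ is a positive multiple of $q-1$, and is zero otherwise. Expanding each $\psi(t\alpha_ux^u)$, we obtain
\begin{equation}\label{expand}
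\sum_{x\in\fq^n}\psi\bigl(t\ell(f(x))\bigr)=\sum_{k\text{ admissible}}R_k\,\tilde t^{\,|k|},
\end{equation}
where $R_k=q^{z(k)}(q-1)^{n-z(k)}\prod_u\gamma_{k_u}\tilde\alpha_u^{k_u}$. The left side also equals $\sum_c\nu_\ell(c)\psi(tc)=\sum_{j=1}^{q-1}\gamma_jS_j\tilde t^{\,j}$. Comparing characters of $\fq^*$, we see that $\gamma_jS_j$ is the sum of the $R_k$ with $|k|\equiv j\pmod{q-1}$.

Applying $\tau$ to all entries of $k$ preserves admissibility and $z(k)$. Hence
\begin{equation}\label{valR}
(q-1)v_p(R_k)\ge\sum_{i=0}^{s-1}\wt(\tau^ik),
\end{equation}
and so $(q-1)v_p(R_k/\gamma_j)\ge\sum_i(\wt(\tau^ik)-\tau^ij)$. If $|k|\equiv j\pmod{q-1}$, the $i$-th summand is a multiple of $q-1$ which is at least $a(q-1)+b-\tau^ij$. It is therefore at least $a(q-1)$, and at least $(a+1)(q-1)$ when $\tau^ij<b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega}]
Since $\nu\ne0$, Fourier inversion gives a nonzero linear form $\ell$ with $\nu_\ell\ne0$. We have
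\begin{equation}\label{invert}
\nu_\ell(0)=-S_{q-1},\qquad (q-1)\nu_\ell(c)=\sum_{j=1}^{q-1}S_j\tilde c^{\,-j}\quad(c\ne0).
\end{equation}
By Lemma~\ref{moments}, the function $\mu=\nu_\ell/q^a$ has integer values. If $1\le j<b$ and $0\le i\le v_p(j)$, then $i<s$ and $\tau^{-i}j=j/p^i<b$. Thus $v_p(S_j/q^a)\ge v_p(j)+1$, and Lemma~\ref{onevar} applies to $\mu$. The set $X=\{y:\mu(\ell(y))>0\}$ has $\nu(X)\ge bq^a$, and (\ref{mass}) completes the proof.
\end{proof}

{\bf Remark}. Let $n,d\ge2$. Since $1\le n-m\le m(d-1)$, we can choose an $\fq$-subspace $E\subseteq\F_{q^{m(d-1)}}$ of dimension $n-m$. The norm $N$ from $\F_{q^{m(d-1)}}$ to $\F_{q^m}$ is a product of $d-1$ maps which are linear over $\fq$. So the map $(x,t)\mapsto(x,N(x)t)$ on $E\times\F_{q^m}\cong\fq^n$ has degree at most $d$. It omits exactly the points $(0,t)$ with $t\ne0$. (For $n=d$ this example is in \cite{Ko}.) Hence
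\begin{equation}\label{upper}
W(q,n,d)\le q^m-1\qquad(n,d\ge2),
\end{equation}
and Theorem~\ref{main} is optimal up to a factor of at most $\min\{q,2d\}$.

\section{Polynomial maps attaining the bound}\label{attained}

In this section we show that Theorem~\ref{main} is attained over every finite field and for every $m$.

\begin{theorem}\label{sharp}
{\rm (i)} We have $W(2,n,d)=2^{m-1}$ for all $n$ and $d$.

{\rm (ii)} Fix $q$, $m$ and a positive divisor $b$ of $q-1$. There is a constant $C$ such that $W(q,n,d)=bq^{m-1}$ whenever
$$n=(m-1)d+r\ge C\qquad\text{and}\qquad\frac{(b-1)d}{q-1}<r\le\frac{bd}{q-1}-C .$$
\end{theorem}

For (ii) we first solve the problem with signed multiplicities, and then remove the signs by local exchanges. This strategy is borrowed from design theory, see Keevash \cite{Ke}. For a vector space $E$ over $\fq$, we write $[v]$, $v\in E$, for the basis elements of the group ring $\Z[E]$.

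\begin{lemma}\label{signs}
Let $0\in Y\subseteq\fq^m$, let $E_0$ be a finite vector space over $\fq$, and let $\eta\in\Z[E_0]$ have coefficients at least $-1$ with sum zero. Suppose that $\Phi^+$ and $\Phi^-$ are finite multisets of affine maps $\fq^m\to E_0$ with
\begin{equation}\label{signed}
\sum_{g\in\Phi^+}[g(y)]-\sum_{g\in\Phi^-}[g(y)]=
\begin{cases}\eta&\text{if }y=0,\\0&\text{if }y\in Y\setminus\{0\}.\end{cases}
\end{equation}
Then there are a finite vector space $E\supseteq E_0$ and affine maps $g_t:\fq^m\to E$, $t\in E$, such that $t\mapsto g_t(y)$ permutes $E$ for $y\in Y\setminus\{0\}$, and $\sum_t[g_t(0)]=\eta+\sum_{v\in E}[v]$.
\end{lemma}

\begin{proof}
Start with $E=E_0$, and note that $|\Phi^+|=|\Phi^-|$. A {\it visit} to $v\in E$ is a pair $(g,z)\in\Phi^-\times\fq^m$ with $g(z)=v$, counted with multiplicity. We first arrange that no point has more than one visit.

Suppose that $v$ has at least two. We claim that there are a visit $(g^-,z_0)$ to $v$ and a map $g^+\in\Phi^+$ such that $z_0$ lies outside
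$$Z=\{y\in Y:g^+(y)\ne g^-(y)\}.$$
If some visit has $z_0\notin Y$, any $g^+$ will do. If some visit has $z_0\in Y\setminus\{0\}$, then (\ref{signed}) supplies $g^+$ with $g^+(z_0)=v$. Otherwise two visits have $z_0=0$, and (\ref{signed}) again supplies $g^+$, because the coefficients of $\eta$ are at least $-1$.

Put $E'=E\oplus(\fq^m)^Z$. For $S\subseteq Z$, let $p_S:\fq^m\to(\fq^m)^Z$ be the affine map whose $y$-component is $z\mapsto z-y$ for $y\in S$, and is zero for $y\notin S$. For each $y\in Y$,
$$\sum_{S\subseteq Z}(-1)^{|S|}\bigl([g^+(y)+p_S(y)]-[g^-(y)+p_S(y)]\bigr)=0 .$$
Indeed, every term vanishes if $y\notin Z$, and if $y\in Z$ the terms cancel in pairs of sets differing only in $y$. Subtract this identity from (\ref{signed}). This removes $g^+$ and $g^-$, and adds one map to each of $\Phi^+,\Phi^-$ for every $S\ne\emptyset$. The map $h_S$ added to $\Phi^-$ is $g^-+p_S$ for $|S|$ odd, and $g^++p_S$ for $|S|$ even.

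We have $h_S(z)\in E$ only if $S=\{z\}$, and then $z\in Z$ and $h_S(z)=g^-(z)$. Thus the number of visits increases at no point of $E$, and it decreases at $v$. Next suppose that $h_S(z)=h_{S'}(z')\notin E$. Then $p_S(z)=p_{S'}(z')\ne0$, which forces $z=z'$ and $S\setminus\{z\}=S'\setminus\{z\}$. If $S\ne S'$, then $z\in Z$ and $|S|,|S'|$ have opposite parity, so that $g^+(z)=g^-(z)$, a contradiction. Thus each point of $E'\setminus E$ has at most one visit. Replace $E$ by $E'$. After finitely many such steps, the maps in $\Phi^-$ are injective and have pairwise disjoint images.

For $g\in\Phi^-$ and any $y$, the points $g(y+c)$ with $c\in\fq^m\setminus\{0\}$ run once through the image of $g$ with $g(y)$ removed. Take all the maps $z\mapsto g(z+c)$ with $g\in\Phi^-$ and $c\ne0$, all maps in $\Phi^+$, and one constant map for each point of $E$ without a visit. For $y\in Y$, the sum in $\Z[E]$ of their values at $y$ is $\sum_{v\in E}[v]$ plus the left side of (\ref{signed}). In particular there are $|E|$ of them, and we index them by $E$.
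\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The lower bounds are given by Theorem~\ref{main}.

(i) Split $n-m$ variables $x$ into $m$ possibly empty groups of size at most $d-1$, and let $y_i$ be the product of the $i$-th group. Put
$$f(x,t)=(x,\ t_1+y_1t_2,\ t_2+y_2t_3,\ \dots,\ t_m+y_mt_1).$$
For fixed $x$ the last $m$ coordinates are linear in $t$. The kernel is zero if some $y_i=0$, and has dimension one for the unique $x$ with all $y_i=1$. Hence $w_f=2^{m-1}$.

(ii) Let $\Gamma\subseteq\fq^*$ be the subgroup of order $b$, let $Y=(\Gamma\cup\{0\})\times\fq^{m-1}$, and let $v_1,\dots,v_m$ be a basis of $E_0=\fq^m$. For $y\in Y$ consider
$$\sum_{c\in\Gamma}\bigl([cy_1v_1]-[cv_1]\bigr)\cdot\prod_{i=2}^m\ \sum_{c\in\fq}\bigl([cv_i]-[cy_iv_i]+[cy_iv_1]\bigr)\ \in\Z[E_0].$$
When expanded, this is a signed sum of terms $[g(y)]$ with $g$ affine. If $y_1\ne0$, the first factor vanishes. If $y_i\ne0$ for some $i\ge2$, the $i$-th factor is $\sum_c[cv_1]$, which annihilates the first factor. For $y=0$ the product is
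$$\eta=\Bigl(b[0]-\sum_{c\in\Gamma}[cv_1]\Bigr)\prod_{i=2}^m\sum_{c\in\fq}[cv_i].$$
It has $bq^{m-1}$ coefficients equal to $-1$, and the others are nonnegative. Lemma~\ref{signs} now gives $E=\fq^h$ and maps $g_t$, depending only on $q,m,b$. We can write $g_t(y)=G_0(t)+\sum_iy_iG_i(t)$ with polynomial maps $G_i:E\to E$ of degree at most $h(q-1)$.

Take $C=hm(q-1)$ and $d'=d-h(q-1)$. The hypotheses give
$$h\le n\le(m-1)d'+bd'/(q-1).$$
Split $n-h$ variables $x$ into $m$ groups, the first of size at most $bd'/(q-1)$ and the others of size at most $d'$. Let $N_i$ be a norm form in the $i$-th group, with $N_i=0$ for an empty group. Then
$$y(x)=(N_1^{(q-1)/b},N_2,\dots,N_m)$$
has degree at most $d'$, takes values in $Y$, and vanishes exactly at $x=0$. So $f(x,t)=(x,g_t(y(x)))$ has degree at most $d$, and $w_f=bq^{m-1}$.
\end{proof}

{\bf Remark}. Some condition on $b$ is needed. If $q=7$ and $b=5$, the function $\mu$ in Lemma~\ref{onevar} is, modulo $7$, a polynomial of degree at most one. Whether or not that polynomial is constant, the positive values of $\mu$ add up to at least $6$. Thus $W(7,n,d)\ge6\cdot7^{m-1}$ in this case.

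\section{Value sets when the degree divides the number of variables}\label{divides}

In this section $n=md$ and $d\ge2$. So far we know that $W(q,n,d)$ lies between $q^m-q^{m-1}$ and $q^m-1$, and that it takes the smaller value for $q=2$. For most $q$ it takes the larger one.

\begin{theorem}\label{exact}
Suppose that {\rm (i)} $q$ is not prime, or {\rm (ii)} $d=2$ and $q\ge4$, or {\rm (iii)} $q$ is sufficiently large in terms of $n$. If $|V_f|<q^n$, then
$$|V_f|\le q^n-q^{n/d}+1 .$$
\end{theorem}

By (\ref{upper}), this bound is best possible. We begin by describing the value sets with $w_f<q^m$. A {\it flat} is a nonempty affine subspace $A\subseteq\fq^n$, and $U_A$ denotes its indicator function divided by $|A|$.

\begin{lemma}\label{flats}
Let $q\ge4$ and $0<w_f<q^m$. There are flats $A,B$ with $\dim B=m$ and $\emptyset\ne A\cap B\ne B$ such that $\nu=q^m(U_A-U_B)$. The complement of $V_f$ is $B\setminus A$.
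\end{lemma}

\begin{proof}
Put $\theta=\nu/q^m$ and call $\theta(X)$ the {\it mass} of $X$. By (\ref{mass}), all masses lie strictly between $-1$ and $1$.

Let $\ell\ne0$. Lemma~\ref{moments}, with $a=m-1$ and $b=q-1$, gives $q^m\mid S_j$ for $j\le q-2$. By (\ref{invert}), the integer function $\mu=\nu_\ell/q^{m-1}$ is constant modulo $q$. Write $\mu=q\lambda-t$ with $0\le t<q$ and $\lambda$ integral, so that $\sum_c\lambda(c)=t$. The sum $\Lambda$ of the positive values of $\lambda$ satisfies $\Lambda\ge t$, and $(q-t)\Lambda<q$ by (\ref{mass}). Hence $t\in\{0,1,q-1\}$. If $t=0$, then $\mu=0$. If $t=1$, then $\lambda$ is the indicator function of a point. If $t=q-1$, the previous case applies to $-\mu$. Thus a parallel class of hyperplanes is of one of three kinds:
\begin{itemize}
\item all members have mass $0$, and we call them {\it neutral};
\item one member, called {\it positive}, has mass $1-1/q$, and the others have mass $-1/q$;
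\item one member, called {\it negative}, has mass $-1+1/q$, and the others have mass $1/q$.
\end{itemize}
Since the total mass is zero, counting the hyperplanes $H$ through a flat $Q$ of codimension $k\ge1$ gives
\begin{equation}\label{pencil}
\sum_{H\supseteq Q}\theta(H)=q^{k-1}\theta(Q).
\end{equation}

{\it Claim.} Let $P$ be a flat with $\theta(P)>1-2/q$. Then each hyperplane through $P$ is positive or neutral, the neutral ones are those containing a certain flat $P'\supsetneq P$, and $\theta(P)\ge1-1/q$.

To see this, note that every set $X\supseteq P$ has
\begin{equation}\label{half}
\theta(X)=\theta(P)+\theta(X\setminus P)>-2/q\ge-1/2 .
\end{equation}
Let $H\supseteq P$ be a hyperplane. If its class had a negative member $H'$, then $H\cup H'$ would violate (\ref{half}). If its class had a positive member $H'\ne H$, then $P\cup H'$ would have mass above $1$. So $H$ is positive or neutral. Now let two distinct neutral hyperplanes through $P$ meet in $Q$, and let $t\le q-1$ be the number of positive hyperplanes through $Q$. By (\ref{pencil}), $\theta(Q)=t(q-1)/q^2$. The union of the $q+1-t$ neutral hyperplanes through $Q$ has mass $-(q-t)\theta(Q)$. If $t\ge1$, this is at most $-(1-1/q)^2<-1/2$, contrary to (\ref{half}). So $t=0$. Hence the affine functions which vanish on $P$ and define neutral hyperplanes form, together with $0$, a vector space. Let $P'$ be its zero set. By (\ref{pencil}), $\theta(P)=1-|P|/|P'|$, and the claim follows.

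Two flats of mass at least $1-1/q$ meet in a set of mass greater than $1-2/q$. So if positive hyperplanes exist, the claim applies by induction to their intersection $A$. The positive hyperplanes are then exactly those which contain $A$ but not a certain flat $A'\supsetneq A$. The same argument for $-\theta$ describes the negative hyperplanes, if any, by flats $B\subsetneq B'$. It follows that
$$\theta=(U_A-U_{A'})-(U_B-U_{B'}),$$
because both sides give the same mass to every hyperplane. Here a bracket is omitted if there are no hyperplanes of the corresponding kind.

If only the second bracket is present, then $\nu$ is a positive integer on $B'\setminus B$, and so is at most $1-q$ on $B$. This contradicts $\nu\ge-1$. If only the first is present, rename $A'$ as $B$. If both are present, then $B\not\subseteq A$, since no hyperplane through $B$ is positive. Were $B'\not\subseteq A'$, the set $(A'\cup B)\setminus A$ would have mass at most $-2(1-1/q)+2/q\le-1$. So $B'\subseteq A'$, and $A'=B'$ by symmetry.

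In every case $\theta=U_A-U_B$ with $B\not\subseteq A$. On $B\setminus A$ the value $\nu=-q^m/|B|$ must be $-1$. So $\dim B=m$, and $\nu>-1$ elsewhere. Finally, $A\cap B\ne\emptyset$ because $w_f<q^m$.
\end{proof}

The next lemma is a congruence of Hasse--Witt type. Closely related formulas are due to Hou \cite{Ho} and to Adolphson and Sperber \cite{AS}.

\begin{lemma}\label{hasse}
Let $h=p-1$, or let $h=2$ with $d=2$ and $p$ odd. There are a sign $\epsilon$ and a homogeneous polynomial $\Delta$ over $\fq$ of degree $mh$ in the coefficients of $\ell$, possibly zero, such that for all linear forms $\ell$,
$$q^{-m}\sum_{x\in\fq^n}\psi\bigl(\ell(f(x))\bigr)\equiv\epsilon\,\Delta(\ell)^{(q-1)/h}\pmod\pi .$$
\end{lemma}

\begin{proof}
Let $h=p-1$, and put $t=1$ in (\ref{expand}). By (\ref{weight}) and (\ref{valR}), $R_k/q^m\equiv0\pmod\pi$ unless
$$|\tau^ik|=m(q-1)\quad\text{and}\quad e(\tau^ik)=(q-1,\dots,q-1)\qquad\text{for all }i.$$
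Write $k=\sum_{i=0}^{s-1}p^i\kappa_i$ with digit vectors $\kappa_i$. Since $(q-1)\kappa_i=p\tau^{-i-1}k-\tau^{-i}k$, the displayed conditions hold exactly when every $\kappa_i$ lies in
$$\mathcal K=\{\kappa\in\{0,\dots,p-1\}^D:\ |\kappa|=m(p-1),\ e(\kappa)=(p-1,\dots,p-1)\}.$$
Put $\Delta=\sum_{\kappa\in\mathcal K}\prod_u\alpha_u^{\kappa_u}/\kappa_u!$, and recall that $\alpha_u$ is linear in $\ell$. By (\ref{stick}) and $\pi^{p-1}/p\equiv-1\pmod\pi$, we have $\sum_kR_k/q^m\equiv(-1)^{n+sm}\prod_{i=0}^{s-1}\Delta^{p^i}$, as required.

In the other case, let $\Delta(\ell)$ be the determinant of the quadratic part of $\ell\circ f$, and diagonalize that part. Let $\chi$ be the quadratic character and $G$ its Gauss sum, so that $G^2=\chi(-1)q$. If $\Delta(\ell)\ne0$, the sum over $x$ is $\chi(\Delta(\ell))G^{2m}$ times a power of $\zeta$. If the rank is $\rho<2m$, the sum is divisible by $q^{2m-\rho}G^\rho$, and hence by $\pi q^m$.
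\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We may assume that $w_f<q^m$. Take $A,B$ from Lemma~\ref{flats} and put $j=\dim(A\cap B)<m$. Then $w_f=q^m-q^j$, and we must show that $j=0$.

In cases (i) and (ii), Lemma~\ref{hasse} applies with some $h<q-1$. Choose a basis $v_1,\dots,v_j$ of the direction space of $A\cap B$. Extend it by $v_{j+1},\dots,v_m$ to a basis for the direction space of $B$, and by other vectors to one for that of $A$. Complete all these vectors to a basis of $\fq^n$. For $y\in\fq^m$, let $\ell_y$ send $v_i$ to $y_i$ for $i\le m$, and the other basis vectors to $0$.

The average of $\psi\circ\ell$ over a flat is a power of $\zeta$ if $\ell$ is constant on the flat, and is zero otherwise. So by Lemmas~\ref{flats} and \ref{hasse}, $\epsilon\Delta(\ell_y)^{(q-1)/h}$ is $1$ if $y\ne0$ and $y_1=\dots=y_j=0$, and is $0$ otherwise. The reduction of $\Delta(\ell_y)$ modulo the $y_i^q-y_i$ therefore has the form
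$$\Delta_1(y_{j+1},\dots,y_m)\prod_{i=1}^j(1-y_i^{q-1}),$$
where $\epsilon\Delta_1^{(q-1)/h}$ reduces to $1-\prod_{i>j}(1-y_i^{q-1})$. Reduction does not raise degrees. Hence $\deg\Delta_1\ge(m-j)h$, and
$$(m-j)h+j(q-1)\le mh .$$
As $h<q-1$, this gives $j=0$.

For (iii) we use a theorem of Ax and Kiefe \cite{A2,Ki}: a first order formula $\varphi(c)$ in the language of rings is equivalent, in all sufficiently large finite fields, to a fixed Boolean combination of formulas $\exists t\ g(c,t)=0$ with $g\in\Z[c,t]$. Let $\varphi$ say that the complement of $V_f$ is $B\setminus A$, where $c$ lists the coefficients of $f$ and of $n$ affine equations for each of $A,B$. Let $k$ be a prime exceeding the degrees of all the $g$. Each $g(c,t)$ has a root in $\F_{q^k}$ if and only if it has one in $\fq$. So for $q$ large, $\varphi(c)$ also holds in $\F_{q^k}$, over which $f$ then omits $q^{km}-q^{kj}$ values. By case (i), $j=0$.
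\end{proof}

\section{Value sets over large finite fields}\label{large}

We now drop the condition $d\mid n$. For large $q$, Theorem~\ref{main} gives about $(r/d)q^m$ omitted values. In one variable the factor $r/d$ is needed, as $x^2$ shows. In more variables it can be removed.

\begin{theorem}\label{asymp}
For $n,d\ge2$ there is a constant $C=C(n,d)$ such that, if $f$ has degree at most $d$ and $|V_f|<q^n$, then
$$|V_f|\le q^n-q^m+Cq^{m-1/2}.$$
\end{theorem}

By (\ref{upper}), the term $q^m$ is best possible. For large $q$ the theorem improves (\ref{kosters}) also in the range $2\le n<d$, where Theorem~\ref{main} gives nothing new.

Let $F$ be a perfect field such that $\operatorname{Gal}(\bar F/F)$ has a topological generator $\sigma$. An {\it $F$-variety} is a geometrically irreducible, locally closed subset of an affine space which is defined over $F$. Thus a $\sigma$-stable prime ideal of a polynomial ring over $\bar F$ defines an $F$-variety. Call a dominant polynomial map $f:\mathbb A^n\to\mathbb A^n$ over $F$ {\it exceptional} if the set
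\begin{equation}\label{collide}
\{(x,x'):f(x)=f(x'),\ x\ne x'\}
\end{equation}
contains no $F$-variety of dimension $n$ whose first projection is dominant. Put $L=\bar F(x_1,\dots,x_n)$ and $K=\bar F(f_1,\dots,f_n)$, with $\sigma$ acting on coefficients. Valuations will be real valued and trivial on $\bar F$. The following lemma adapts Lenstra's proof that finite exceptional covers are bijective, given in \cite[Section 4]{GTZ}.

\begin{lemma}\label{unique}
If $f$ is exceptional, every $\sigma$-invariant valuation $v$ of $K$ has exactly one $\sigma$-invariant extension to $L$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to an algebraic closure $\Omega$ of $L$. It normalizes $G=\operatorname{Aut}(\Omega/K)$. Both $\sigma$ and $G$ act on $\Sigma=\{\xi\in\Omega^n:f(\xi)=f(x)\}$. This set corresponds to the $K$-embeddings of $L$ in $\Omega$, so it is finite and $G$ is transitive on it. The diagonal is the only $\sigma$-stable $G$-orbit in $\Sigma^2$. Indeed, the polynomials over $\bar F$ vanishing on another such orbit would form a $\sigma$-stable prime ideal, whose zero set off the diagonal would contradict exceptionality.

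We use the following form of Burnside's lemma \cite[Lemma 4.2]{GTZ}: if a permutation $\rho$ of a finite set normalizes a permutation group $G'$, the average number of fixed points on $\rho G'$ is the number of $\rho$-stable $G'$-orbits. Applied to $\Sigma$ and $\Sigma^2$, it shows that the number of fixed points in $\Sigma$ has mean $1$ and mean square $1$ on $\sigma G$. So every element of $\sigma G$ has exactly one fixed point.

The group $G$ is transitive on the extensions of $v$ to $\Omega$. Hence a given extension $\bar v$ is invariant under some $\rho\in\sigma G$, and $\rho$ normalizes the stabilizer $G'$ of $\bar v$ in $G$. The extensions of $v$ to $L$ are the valuations $u_\xi(g)=\bar v(g(\xi))$, $\xi\in\Sigma$, and they correspond bijectively to the orbits $G'\xi$. As $u_{\rho\xi}(\sigma g)=u_\xi(g)$, the invariant extensions correspond to the $\rho$-stable orbits. Since $\rho G'\subseteq\sigma G$, there is exactly one such orbit.
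\end{proof}

Our maps need not be finite, and so need not be injective. However, they identify rational points only in fibers containing an $F$-variety of positive dimension.

\begin{lemma}\label{fiber}
Let $f$ be exceptional, and let $f(P)=f(P')$ with $P\ne P'$ in $F^n$. Then $f^{-1}(f(P))$ contains an $F$-variety of positive dimension.
\end{lemma}

\begin{proof}
Translate so that $f(P)=0$. For a nonzero polynomial $g$ over $\bar F$, consider
$$g^*=g\bigl((1-Z)f(P+X)+Zf(P'+X')\bigr)\in\bar F[X,X',Z].$$
Since $f$ is dominant, $g^*$ is nonzero even after setting $Z=0$. Give the variables in $X,X'$ weight $1$ and give $Z$ weight $\lambda\in[0,\infty]$. Assigning to $g(f)$ the least weight of a monomial of $g^*$ defines a $\sigma$-invariant valuation of $K$. Its values are finite and continuous in $\lambda$, and for $\lambda=\infty$ it is the restriction of the order of vanishing $\operatorname{ord}_P$. Using $1-Z$ as the variable in place of $Z$ gives a second family. It agrees with the first at $\lambda=0$ and ends at the restriction of $\operatorname{ord}_{P'}$. Joining the two, we obtain $\sigma$-invariant valuations $v_t$ of $K$, $0\le t\le1$, with values continuous in $t$, such that
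$$v_0=\operatorname{ord}_P|_K,\qquad v_1=\operatorname{ord}_{P'}|_K,\qquad v_t(f_i)\ge1 .$$

Let $u_t$ be the invariant extension of $v_t$ to $L$. By uniqueness, $u_0=\operatorname{ord}_P$ and $u_1=\operatorname{ord}_{P'}$. We check that $u_t(g)$ is continuous in $t$ for each $g\in L^*$. If $\sum c_iT^i$ is the minimal polynomial of $g$ over $K$, then $u_t(g)=(v_t(c_i)-v_t(c_j))/(j-i)$ for some $i<j$ with $c_ic_j\ne0$. So $u_t(g)$ stays in a compact interval $J_g$. The pairs $(t,u)$ in $[0,1]\times\prod_gJ_g$ for which $u$ is an invariant valuation extending $v_t$ form a closed, hence compact, set. By Lemma~\ref{unique} it projects bijectively onto $[0,1]$, so the inverse map is continuous.

The function $\phi(t)=\min_iu_t(x_i-P_i)$ has $\phi(0)=1$ and $\phi(1)=0$. Let $t_0$ be its first zero. Then $u_{t_0}\ge0$ on $\bar F[x]$, and
$$\mathfrak p=\{g\in\bar F[x]:u_{t_0}(g)>0\}$$
is a $\sigma$-stable prime ideal. It contains every $f_i$, but not every $x_i-P_i$. If $g(P)\ne0$, then $u_t(g)=0$ for $t<t_0$, and so $g\notin\mathfrak p$ by continuity. Thus $\mathfrak p$ is strictly contained in the maximal ideal of $P$, and it defines the required variety.
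\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Suppose that for every $i\ge1$ some map of degree at most $d$ on $\F_{q_i}^n$ omits $w_i$ values, where
\begin{equation}\label{counter}
0<w_i<q_i^m-iq_i^{m-1/2}.
\end{equation}
Then $q_i\to\infty$, and $w_i<q_i^{n-1}$ because $n,d\ge2$. These maps define a polynomial map $f$ over a nonprincipal ultraproduct $F$ of the fields $\F_{q_i}$. Below, statements about $i$ hold on a set in the ultrafilter, and constants do not depend on $i$.

We use the following standard facts \cite{A2,FJ}. A first order statement holds in $F$ if and only if it holds in the $\F_{q_i}$ ({\L}o\'s's theorem). The field $F$ is perfect, with absolute Galois group $\widehat\Z$. An $F$-variety of dimension $j$ comes from $\F_{q_i}$-varieties of dimension $j$, which have $q_i^j+O(q_i^{j-1/2})$ rational points by the Lang--Weil estimate \cite{LW}. In particular it has infinitely many $F$-points if $j>0$.

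The map $f$ is dominant, since otherwise the value sets would have size $O(q_i^{n-1})$. It is also exceptional. Otherwise (\ref{collide}) contains an $F$-variety of dimension $n$ on which, after shrinking, the first projection has finite fibers of bounded size. Then for some $c>0$ at least $cq_i^n$ points share their value with another point. This gives $w_i\ge cq_i^n/2$, which is false.

Say that an $F$-variety $X\subseteq\mathbb A^n$ has type I if $f|_X$ has finite fibers, and type II if $\dim\overline{f(X)}<\dim X$. For every closed set $Y$ defined over $F$, the set $Y(F)$ is covered by finitely many $F$-varieties of these types. Indeed, the components of the Zariski closure of $Y(F)$ have dense sets of $F$-points, and so are $F$-varieties. A component not of type II has a dense open subset of type I, and induction on the dimension applies to the rest.

Fix such a covering of $F^n$. The varieties of type I together contain at most $M$ points of any fiber, for some $M$. By Lemma~\ref{fiber}, a fiber with two $F$-points has at least $2M$ of them. These statements pass to $\F_{q_i}$. So in any fiber over $\F_{q_i}$ with more than one rational point, at least half of the rational points lie on varieties of type II. As $w_i>0$, such varieties occur in the covering. If $X$ is one of largest dimension $j$, then $w_i=O(q_i^j)$. Theorem~\ref{main} gives $w_i\ge q_i^{m-1}(q_i-1)/d$, and hence $j\ge m$. On the other hand,
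$$w_i\ge|X(\F_{q_i})|-|f(X(\F_{q_i}))|\ge q_i^j-O(q_i^{j-1/2}).$$
This contradicts (\ref{counter}).
\end{proof}

{\bf Remark}. The exact formula $W(q,n,d)=q^m-1$ can fail for every $q$ when $d\nmid n$. For example, $(x_1,x_2,x_1x_3)$ has $m=2$ and omits $q^2-q$ values. For $q>2$ and $d\nmid n$, we leave the exact value open outside the ranges of Theorem~\ref{sharp}. We also leave open whether Theorem~\ref{exact} holds for every odd prime $q$. For primes $q\ge5$, Lemma~\ref{flats} shows that $W(q,md,d)=q^m-q^j$ for some $0\le j<m$.

\end{document}
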